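\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{restated}{Theorem \ref{thm:main}}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\defn}[1]{\emph{\boldmath\textbf{#1}}}

\title{A Short Proof That Quadratic Probing Takes $\eps^{-(1+o(1))}$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quadratic probing dates from 1968, but a nearly tight analysis appeared only in 2026, when Hu, Kuszmaul, Liang, Walzer, Yu, and Zhou showed that an insertion at load factor $1-\eps$ takes expected time $\eps^{-(1+o(1))}$. Their proof uses Poissonization, positive association, a tailored concentration inequality, and estimates for points on curves over finite fields.

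We give a short proof that uses none of these. It applies one elementary covariance inequality twice, and the only result it quotes is the classical bound on the number of divisors of an integer. For a table of size $n$, it also extends the theorem from $\eps>1/\sqrt{\log n}$ to $\eps\ge n^{-1/4}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A linear probing hash table with $n$ slots places a key $x$ in the first free slot at or after a random position $h(x)$. When an $\eps$ fraction of the slots are free, one might hope to find one within about $\eps^{-1}$ probes. Knuth showed that the true cost is $\Theta(\eps^{-2})$, because the occupied slots merge into long runs \cite{knuth}.

Quadratic probing, introduced by Maurer in 1968 \cite{maurer}, is designed to break up these runs. It tries the slots
\[
  h(x),\ h(x)+1^2,\ h(x)+2^2,\ h(x)+3^2,\ldots \pmod n,
\]
and its expected insertion time is conjectured to be $O(\eps^{-1})$. For decades no constant bound was known at any constant load factor. Then, in 2026, Hu, Kuszmaul, Liang, Walzer, Yu, and Zhou \cite{hu} proved a bound of $\eps^{-(1+o(1))}$ for prime $n$ and $\eps>1/\sqrt{\log n}$.

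Their proof has several stages. It passes to a table with a Poisson number of keys, and uses Harris's inequality and a limiting argument to show that the free slots are positively associated. It then bounds the pairwise covariances along a probe sequence, and converts that bound into a tail bound through a convex-order comparison. The tail is summed in several ranges, which call for the divisor bound, an estimate for modular hyperbolas, and a covering lemma based on point counts for hyperelliptic curves.

Soon afterwards, Guo, Pettie, and Wan \cite{gpw-sharp} found an elementary proof that any $k$ given slots are all occupied with probability at most $e^{-\eps^2k/2}$. This yields expected time $O(\eps^{-2})$ for every fixed sequence of offsets. Their bound could be substituted for the later stages of \cite{hu}, but it says little about $k<\eps^{-2}$, which is where quadratic probing gains over linear probing. In that range one would still be left with Poissonization, positive association, the covariance sums, and a concentration inequality.

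\paragraph{This paper: a direct bound on the expectation.}
We handle that range with a single counting argument, and so obtain a short, self-contained proof of the theorem of \cite{hu}.

\begin{theorem}
\label{thm:main}
Let $n$ be prime and let $n^{-1/4}\le\eps<1$. In a quadratic probing hash table with $n$ slots, insertion number $(1-\eps)n+1$ takes expected time $\eps^{-(1+o(1))}$.
\end{theorem}

Precisely, for every $\delta>0$ the expected number of probes lies between $\eps^{-1}/2$ and $C_\delta\,\eps^{-1-\delta}$, where $C_\delta$ depends only on $\delta$. The range of $\eps$ contains that of \cite{hu} whenever $n\ge16$, and in smaller tables every insertion takes constant time.

The main idea is to count the probes that arrive at one slot, rather than the probes made by one key. Let $W$ be the number of hash values from which a new key would reach slot $0$ within its first $k$ probes. By symmetry, the mean of $W$ is the expected cost of an insertion that is cut off after $k$ probes. Conditioned on slot $0$ being free, the mean of $W$ is at most $\eps^{-1}$: a key that reaches a free slot stops there, and the $n$ hash values are shared among $\eps n$ free slots. So if $W$ were independent of whether slot $0$ is free, the cost would be at most $\eps^{-1}$.

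The error in this reasoning is one covariance. We show that it is at most the largest change in $W$ that filling a single slot can cause. For square offsets this change is bounded by a number of divisors, and is therefore $k^{o(1)}$ for the relevant $k$.

Section~\ref{sec:cov} proves the covariance inequality. Section~\ref{sec:short} applies it to $W$. Section~\ref{sec:long} applies it again, following \cite{gpw-sharp}, to show that the cutoff loses almost nothing. Section~\ref{sec:finish} adds the two bounds.

\paragraph{Related work.}
The first constant-time bound for quadratic probing, due to Kuszmaul and Xi \cite{kx}, holds up to load factor about $0.089$. Guo, Pettie, and Wan raised this to $0.3761$ \cite{gpw-simple}. Variants with randomized offsets are analyzed in \cite{smoothed}, and a fuller history can be found in \cite{hu}.

The closest works are \cite{hu} and \cite{gpw-sharp}. We borrow from both, and reprove everything that we borrow. From \cite{hu} come the use of translation invariance, the multiplicity $R(k)$ as the quantity that separates quadratic from linear probing, and its estimate by counting divisors. The monotonicity property in Lemma~\ref{lem:remove} appears in both papers. The tail bound of Section~\ref{sec:long} is due to \cite{gpw-sharp}. Our covariance inequality generalizes the recurrence behind that bound \cite[Theorem~4.1]{gpw-sharp}, which is essentially the case $g(S)=|A\cap S|$ of Lemma~\ref{lem:cov}. The proof uses the same telescoping and cancellation as theirs, with resampling in place of their potential function. What is new here is the inequality for general $g$ and its application to $W$ in Proposition~\ref{prop:short}.

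Two general devices are also borrowed. Expanding a covariance by resampling one coordinate at a time is standard in work around the Efron--Stein inequality; see \cite{chatterjee,osss}. Exchanging the probes that leave a hash for those that arrive at a slot is a finite case of the mass-transport principle \cite[Chapter~8]{lp}.

\section{Preliminaries}
\label{sec:prelim}

We use the model of \cite{hu}. The slots are the elements of $\Z_n$, where $n$ is prime. Keys have independent uniform hashes in $\Z_n$, and there are no deletions. A key with hash $x$ probes $x+a^2$ for $a=0,1,\ldots,n-1$, then tries the remaining offsets in some fixed order, and takes the first free slot that it finds. An insertion into a table that is not full therefore makes at most $2n$ probes.

For a sequence $h=(h_1,\ldots,h_j)$ of $j\le n$ hashes, let $S(h)$ be the set of slots occupied after inserting them in order into an empty table. Write $S_j$ for $S(h)$ when $h$ is uniform in $\Z_n^j$. Throughout, $m=(1-\eps)n$ is an integer with $0<m<n$, and $T$ is the number of probes made by insertion $m+1$.

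\paragraph{Translation invariance.}
Adding $c$ to every hash adds $c$ to every occupied slot, so $S_j+c$ has the same distribution as $S_j$. Since $|S_j|=j$, this gives the following.

\begin{observation}
\label{obs:shift}
Each slot belongs to $S_j$ with probability $j/n$. For each fixed $x$, the number of probes needed to insert a key with hash $x$ into $S_m$ has the same distribution as $T$.
\end{observation}

\paragraph{Removing one key.}
Let $h_{-t}$ be the sequence $h$ with its $t$-th entry removed.

\begin{lemma}
\label{lem:remove}
The set $S(h)$ consists of $S(h_{-t})$ and one more slot.
\end{lemma}

\begin{proof}
Build the two tables side by side. Just after $h_t$ is inserted into the larger table, every slot occupied in the smaller table is occupied in the larger one. Suppose this holds before some later key is inserted, and that the key takes slot $x$ in the smaller table. Its earlier probes fail in both tables, so it also reaches $x$ in the larger table, where it either takes $x$ or finds $x$ occupied. The inclusion thus persists to the end, when the sizes differ by one.
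\end{proof}

\paragraph{The divisor bound.}
Let $\tau(i)$ count the positive divisors of $i$. We quote the classical fact that, for each fixed $\delta>0$, we have $\tau(i)=O(i^\delta)$ \cite[Theorem~315]{hw}.

\section{Resampling and a Covariance Inequality}
\label{sec:cov}

This section proves the inequality on which the analysis rests. For a set $A$ of slots, let
\[
  p_j(A)=\Pr[A\subseteq S_j].
\]
Say that a real function $g$ on sets of slots has \defn{increments in $[0,L]$} if $0\le g(S\cup\{x\})-g(S)\le L$ for every set $S$ and every slot $x$.

\begin{lemma}[Covariance inequality]
\label{lem:cov}
Let $A\subseteq\Z_n$, let $1\le j\le n$, and let $g$ have increments in $[0,L]$. Then
\[
  \Cov\bigl(\ind[A\subseteq S_j],\,g(S_j)\bigr)\le Ln\,\bigl(p_j(A)-p_{j-1}(A)\bigr).
\]
\end{lemma}

\begin{proof}
Let $h$ and $h'$ be independent and uniform in $\Z_n^j$, and define
\[
  X=\ind[A\subseteq S(h)],\qquad
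  X_t=\ind[A\subseteq S(h_{-t})],\qquad
  G_t=g\bigl(S(h_1,\ldots,h_t,h'_{t+1},\ldots,h'_j)\bigr).
\]
The variable $G_0$ is independent of $X$ and has the same distribution as $G_j=g(S(h))$. Hence the covariance equals
\[
  \E[X(G_j-G_0)]=\sum_{t=1}^{j}\E[X(G_t-G_{t-1})].
\]

Fix $t$. Exchanging $h_t$ and $h'_t$ preserves the distribution of $(h,h')$, leaves $X_t$ unchanged, and swaps $G_t$ with $G_{t-1}$. Therefore $\E[X_t(G_t-G_{t-1})]=0$.

By Lemma~\ref{lem:remove}, we have $X-X_t\ge0$. The sequences defining $G_t$ and $G_{t-1}$ agree outside position $t$, so by the same lemma each of their occupied sets is a common set $U$ plus one slot. Thus $G_t$ and $G_{t-1}$ both lie in $[g(U),g(U)+L]$, and
\[
  \E[X(G_t-G_{t-1})]
  =\E[(X-X_t)(G_t-G_{t-1})]
  \le L\,\E[X-X_t]
  =L\bigl(p_j(A)-p_{j-1}(A)\bigr).
\]
The right side is nonnegative, and there are $j\le n$ values of $t$.
\end{proof}

\section{Bounding the Probes That Reach a Slot}
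\label{sec:short}

We now bound the cost of the first $k$ probes of an insertion. The bound is in terms of the multiplicity
\[
  R(k)=\max_{r\in\Z_n}\bigl|\{(a,b):0\le a<b<k,\ b^2-a^2\equiv r \pmod n\}\bigr|.
\]

\begin{proposition}
\label{prop:short}
For $1\le k\le n$,
\[
  \E[\min(T,k)]\le\frac{1+R(k)}{\eps}.
\]
\end{proposition}

\begin{proof}
For $0\le b<k$, a key with hash $-b^2$ has slot $0$ as entry $b+1$ of its probe sequence. It makes that probe exactly when every slot of
\[
  B_b=\{a^2-b^2:0\le a<b\}\subseteq\Z_n
\]
is occupied, and it stops there exactly when, in addition, slot $0$ is free. Let $F=\ind[0\notin S_m]$. By Observation~\ref{obs:shift}, we have $\E[F]=\eps$ and
\[
  \Pr[B_b\subseteq S_m]=\Pr[T>b],\qquad
  \Pr[B_b\subseteq S_m\text{ and }F=1]=\Pr[T=b+1].
\]
Define $g(S)=\sum_{b=0}^{k-1}\ind[B_b\subseteq S]$ and $W=g(S_m)$. Summing the two identities over $b$ gives
\[
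  \E[W]=\E[\min(T,k)],\qquad \E[FW]=\Pr[T\le k]\le1.
\]

A slot $x$ belongs to $B_b$ only if $b^2-a^2\equiv-x$ for some $a<b$, which holds for at most $R(k)$ values of $b$. So $g$ has increments in $[0,R(k)]$. Apply Lemma~\ref{lem:cov} with $j=m$ and $A=\{0\}$, for which $p_m(A)-p_{m-1}(A)=1/n$. We get
\[
  R(k)\ge\Cov(1-F,W)=\eps\,\E[W]-\E[FW]\ge\eps\,\E[\min(T,k)]-1.\qedhere
\]
\end{proof}

The multiplicity is small because a difference of squares factors.

\begin{lemma}
\label{lem:R}
For every $k\ge1$, we have $R(k)\le\lceil k^2/n\rceil\cdot\max_{1\le i\le k^2}\tau(i)$.
\end{lemma}

\begin{proof}
If $0\le a<b<k$, then the integer $i=b^2-a^2$ lies in $\{1,\ldots,k^2\}$. Each residue class modulo $n$ contains at most $\lceil k^2/n\rceil$ of these integers. Given $i$, the pair $(a,b)$ is determined by the divisor $b-a$ of $i$, since $b+a=i/(b-a)$.
\end{proof}

\section{A Tail Bound for Long Insertions}
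\label{sec:long}

To account for the probes beyond the cutoff, we derive the tail bound of Guo, Pettie, and Wan \cite{gpw-sharp} from Lemma~\ref{lem:cov}, with constants that allow for repeated offsets.

\begin{proposition}
\label{prop:long}
For every integer $k\ge0$, we have $\Pr[T>k]\le2e^{-\eps^2k/8}$.
\end{proposition}

\begin{proof}
Since $T\le2n$, we may assume $k<2n$. Let $A$ be the set of slots among the first $k$ entries of the probe sequence from hash $0$, and write $p_j=p_j(A)$, so that $\Pr[T>k]=p_m$. A residue has at most two square roots modulo the prime $n$, so $|A|\ge\min(k,n)/2\ge k/4$.

The function $g(S)=|A\cap S|$ has increments in $[0,1]$. The variable $g(S_j)$ has mean $|A|j/n$, and it equals $|A|$ when $A\subseteq S_j$. Lemma~\ref{lem:cov} therefore reads
\[
  p_j\,|A|\,(1-j/n)\le n(p_j-p_{j-1}),
\]
which rearranges to
\[
  p_{j-1}\le\Bigl(1-\frac{|A|(n-j)}{n^2}\Bigr)p_j\le e^{-|A|(n-j)/n^2}\,p_j.
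\]
Chain these inequalities for $j=m+1,\ldots,n$. Since $p_n=1$ and $\sum_{j=m+1}^n(n-j)=\eps n(\eps n-1)/2$,
\[
  p_m\le\exp\Bigl(-\frac{\eps^2|A|}{2}+\frac{\eps|A|}{2n}\Bigr)\le2e^{-\eps^2k/8},
\]
where the last step uses $k/4\le|A|\le n$.
\end{proof}

\section{Finishing the Analysis}
\label{sec:finish}

All that is left is to choose the cutoff.

\begin{restated}[Restated]
Let $n$ be prime and let $n^{-1/4}\le\eps<1$. In a quadratic probing hash table with $n$ slots, insertion number $(1-\eps)n+1$ takes expected time $\eps^{-(1+o(1))}$.
\end{restated}

\begin{proof}
For the upper bound, let $K=\lceil16\eps^{-2}\ln\eps^{-1}\rceil$, which is at most $4\sqrt n\ln n+1$. If $K>n$, then $n$ is bounded by an absolute constant, and so is $T\le2n$. Otherwise, Propositions~\ref{prop:short} and~\ref{prop:long} give
\[
  \E[T]=\E[\min(T,K)]+\sum_{k\ge K}\Pr[T>k]
  \le\frac{1+R(K)}{\eps}+\frac{2e^{-\eps^2K/8}}{1-e^{-\eps^2/8}}
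  \le\frac{1+R(K)}{\eps}+18.
\]
Here we used $e^{-\eps^2K/8}\le\eps^2$ and the inequality $1/(1-e^{-x})\le1+1/x$ for $x>0$.

Now $K^2/n\le\eps^4K^2\le(16\ln\eps^{-1}+1)^2$ and $K\le17\eps^{-3}$. By Lemma~\ref{lem:R} and the divisor bound, $R(K)=O(\eps^{-\delta})$ for every fixed $\delta>0$. Hence $\E[T]\le C_\delta\,\eps^{-1-\delta}$, with $C_\delta$ depending only on $\delta$.

For the lower bound, each slot is free with probability $\eps$, so a union bound gives $\Pr[T\le k]\le\eps k$. Therefore $\E[T]\ge\sum_{k\ge0}\max(0,1-\eps k)\ge\eps^{-1}/2$.
\end{proof}

\end{document}
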